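\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{thmtools,thm-restate}
\usepackage{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ques}[thm]{Question}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\wt}{\widetilde}
\newcommand{\rk}{\operatorname{rank}}

\title[$\widetilde{H}$-cobordisms and intersection forms with local coefficients]
{$\widetilde{H}$-cobordisms, finite cyclic covers,\\ and intersection forms with local coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

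\begin{document}

\begin{abstract}
Kang, Park, and Taniguchi recently proved that the forgetful map from Kawauchi's smooth $\wt{H}$-cobordism group to the topological one has an infinite cyclic subgroup in its kernel. Their proof uses real Seiberg--Witten Floer spectra of a tower of cyclic covers. In this paper, we give a short proof that involves no Floer theory. We cap off a hypothetical $\wt{H}$-cobordism, pass to one finite cyclic cover, and apply Nakamura's version of Donaldson's theorem with local coefficients to the resulting closed $4$-manifold. The argument extends to $\wt{H}$-cobordism over any field.
\end{abstract}

\maketitle

\section{Introduction}

One of the first contrasts between smooth and topological $4$-manifolds concerns the Poincar\'e sphere $\Sigma(2,3,5)$. It bounds a contractible topological manifold by the work of Freedman \cite{Fre82}, while Donaldson's diagonalization theorem \cite{Don83,Don87} shows that no connected sum of copies of it bounds a smooth homology ball. For the second statement, one caps off the ball with $E_8$ plumbings and reads off the intersection form. In this paper, we adapt this capping argument to $\wt{H}$-cobordism, a relation defined by Kawauchi \cite{Kaw76} in which homology is controlled only in an infinite cyclic cover.

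Kawauchi's relation is defined on \emph{distinguished homology handles}, that is, on pairs $(Y,\phi)$ where $Y$ is an oriented homology $S^1\times S^2$ and $\phi$ generates $H^1(Y;\Z)$. Two such pairs are \emph{$\wt{H}$-cobordant} if their classes extend over a cobordism in such a way that the resulting infinite cyclic cover has finite-dimensional rational homology. Smooth and topological cobordisms give abelian groups $\Omega(S^1\times S^2)$ and $\Omega^{\mathrm{top}}(S^1\times S^2)$, related by a forgetful homomorphism
\[
\iota\colon\Omega(S^1\times S^2)\longrightarrow\Omega^{\mathrm{top}}(S^1\times S^2).
\]

The smooth group receives a homomorphism from the knot concordance group by zero-surgery, and it surjects onto the algebraic concordance group \cite{Kaw76}. Lee \cite{Lee20} showed that the zero-surgery homomorphism has a kernel of infinite rank, so smooth concordance invariants need not descend to $\Omega(S^1\times S^2)$. Sato \cite{Sat98} found homology handles that bound a homotopy circle topologically but not smoothly. The injectivity of $\iota$ was settled only recently, by Kang--Park--Taniguchi \cite[Theorem~1.1]{KPT26}. Our purpose is to give a simpler proof of their theorem. Set
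\[
N\coloneqq\Sigma(2,3,5)\#(S^1\times S^2),
\]
with the distinguished class coming from the circle factor.

\begin{restatable}{thm}{mainthm}\label{thm:main}
The class $[N]\in\Omega(S^1\times S^2)$ has infinite order and satisfies $\iota[N]=0$. In particular, the kernel of $\iota$ contains a subgroup isomorphic to $\Z$.
\end{restatable}

The same argument recovers two consequences drawn in \cite{KPT26}. For the first, let $F$ be a field. Replacing rational homology with $F$-homology in the definition gives groups $\Omega_F(S^1\times S^2)$ and $\Omega^{\mathrm{top}}_F(S^1\times S^2)$ and a forgetful map $\iota_F$ between them; see \cite[Section~2.1]{KPT26}.

\begin{restatable}{cor}{fieldcor}\label{cor:field}
For every field $F$, the class $[N]$ generates an infinite cyclic subgroup of the kernel of $\iota_F$.
\end{restatable}

For the second, let $\wt{N}$ be the infinite cyclic cover of $N$. By a \emph{free $\Z$-equivariant filling} of $\wt{N}$ we mean a connected oriented $4$-manifold with boundary $\wt{N}$, over which the deck action extends to a free, properly discontinuous, cocompact action.

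\begin{restatable}{cor}{fillingcor}\label{cor:filling}
The manifold $\wt{N}$ has a contractible free $\Z$-equivariant topological filling. However, if $D$ is a free $\Z$-equivariant smooth filling of $\wt{N}$, then $H_2(D;\Q)$ is infinite-dimensional, and $b_2(D/d\Z)\geq d$ for every integer $d>0$.
\end{restatable}

The proof of Theorem~\ref{thm:main} in \cite{KPT26} builds a homomorphism on $\Omega(S^1\times S^2)$ out of the real Seiberg--Witten Floer spectra of all $2$-power cyclic covers. Its invariance requires real $\mathrm{spin}^c$ structures with prescribed boundary values and relative Bauer--Furuta maps. Its additivity requires an excision theorem, and its value on $N$ is found from a connected sum formula for Floer spectra.

We work with a single closed manifold instead. If $k[N]=0$ for some $k>0$, then capping off a null-cobordism with $k$ copies of the $E_8$ plumbing gives a closed smooth $4$-manifold $X$. The ordinary intersection form of $X$ need not be definite, and passing to finite cyclic covers does not repair this; see Remark~\ref{rem:torus}. On a suitable $d$-fold cover, however, the null-cobordism contributes nothing to the intersection form with coefficients in a sign local system. The plumbings are simply connected, so their lifts contribute in full. The twisted form is therefore a sum of $kd$ copies of $-E_8$, which contradicts the diagonalization theorem of Nakamura \cite[Theorem~1.1]{Nak13}. That theorem is our only gauge-theoretic input. It is a statement about closed $4$-manifolds with a double cover, and its proof follows the Seiberg--Witten proof of Donaldson's theorem.

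The ingredients of this argument have earlier sources. The example $N$ is taken from \cite{KPT26}, as is the observation that twisted homology vanishes on high $2$-power covers. We reprove the form of it that we need, using the exact sequence of Milnor \cite{Mil68}. Donaldson's theorem was first extended to local coefficients by Fr{\o}yshov \cite{Fro12}, under additional hypotheses. Following him, Nakamura \cite[Section~2]{Nak13} used local systems to hide the homology of a summand such as $T^4$, and so obtained nonsmoothable connected sums. Our Proposition~\ref{prop:filling} uses the same mechanism. Finally, Friedl--Hambleton--Melvin--Teichner \cite[Section~4]{FHMT07} obstructed sliceness by capping off a slice disk exterior and applying Donaldson's theorem to a finite cyclic cover. What is new here is that these ideas suffice to obstruct arbitrary $\wt{H}$-cobordisms.

The Floer-theoretic invariants of \cite{KPT26} carry more information than our obstruction. In particular, they show that the kernel of $\iota_{\mathbb{F}_2}$ contains $\Z^\infty$ \cite[Theorem~1.4]{KPT26}, and we do not reprove that result. This suggests the following question.

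\begin{ques}
Can gauge theory on closed $4$-manifolds alone detect a subgroup of infinite rank in the kernel of $\iota_F$ for some field $F$?
\end{ques}

\subsection*{AI Disclosure}

This paper, including its proofs, was written by Claude, an AI system.

\subsection*{Notation}

We write $-E_8$ for the negative definite even unimodular lattice of rank $8$, and $m(-E_8)$ for the orthogonal sum of $m$ copies of it. The Poincar\'e sphere $P\coloneqq\Sigma(2,3,5)$ is oriented as the boundary of the plumbing with form $-E_8$. The symbol $\natural$ denotes boundary connected sum. A class in $H^1(W;\Z)$ is \emph{primitive} if the corresponding homomorphism $\pi_1(W)\to\Z$ is onto.

\section{Homology handles, cyclic covers, and local coefficients}\label{sec:prelim}

We first recall the definition of the $\wt{H}$-cobordism group and identify the multiples of $[N]$. We then prove a vanishing lemma for the twisted homology of cyclic covers and state Nakamura's theorem.

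\subsection{The $\wt{H}$-cobordism group}

Let $W$ be a compact connected manifold with a primitive class in $H^1(W;\Z)$. We denote the associated infinite cyclic cover by $\wt{W}$ and its generating deck transformation by $t$. For $d>0$, we set $W^d\coloneqq\wt{W}/\langle t^d\rangle$.

\begin{defn}
Let $(Y,\phi)$ and $(Y',\phi')$ be distinguished homology handles. An \emph{$\wt{H}$-cobordism} between them is a compact connected oriented $4$-manifold $V$ with $\partial V=-Y\sqcup Y'$, together with a class in $H^1(V;\Z)$ that restricts to $\phi$ and $\phi'$, such that $\dim_\Q H_\ast(\wt{V};\Q)<\infty$. A \emph{distinguished filling} of $(Y,\phi)$ is a compact connected oriented $4$-manifold $W$ with $\partial W=Y$, together with a class in $H^1(W;\Z)$ that restricts to $\phi$.
\end{defn}

The \emph{circle sum} of two distinguished homology handles is formed by deleting from each a solid torus whose core represents the distinguished generator of $H_1$, and gluing the two exteriors so that the orientations and the distinguished classes match. Kawauchi \cite[Theorem~1.9]{Kaw76} proved that this operation makes the set of $\wt{H}$-cobordism classes an abelian group with identity $[S^1\times S^2]$. The definitions in the topological category are the same.

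For $k>0$, let $N_k\coloneqq P^{\#k}\#(S^1\times S^2)$, with the distinguished class coming from the circle factor. Thus $N=N_1$.

\begin{lem}\label{lem:multiples}
We have $k[N]=[N_k]$ for every $k>0$. Moreover, $\iota[N]=0$.
\end{lem}

\begin{proof}
Form the circle sum of $N_k$ and $N_1$ along circles $S^1\times\{\mathrm{pt}\}$ that miss the connected sum regions. The two exteriors are $P^{\#k}\#(S^1\times D^2)$ and $P\#(S^1\times D^2)$, and the gluing matches the curves $\{\mathrm{pt}\}\times\partial D^2$. The result is $N_{k+1}$, so the first assertion follows by induction.

By \cite[Theorem~1.4$'$]{Fre82}, every integral homology $3$-sphere bounds a compact contractible topological $4$-manifold. Let $\Delta$ be such a manifold for $P$, and let $V\coloneqq(S^1\times S^2\times I)\natural\Delta$, where the sum is taken at the outgoing end. Then $V$ is a cobordism from $S^1\times S^2$ to $N$, and $\wt{V}$ is homotopy equivalent to $S^2$. Hence $V$ is a topological $\wt{H}$-cobordism.
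\end{proof}

\subsection{Twisted homology of finite cyclic covers}

On $W^d$, let $\ell$ denote the local system with fiber $\Z$ associated with the double cover $W^{2d}\to W^d$ by the sign representation. We write $\ell_\Q\coloneqq\ell\otimes\Q$.

\begin{lem}\label{lem:vanishing}
Let $W$ be a compact connected smooth manifold with a primitive class in $H^1(W;\Z)$. If $H_2(\wt{W};\Q)$ is finite-dimensional, then $H_2(W^d;\ell_\Q)=0$ for some integer $d>0$.
\end{lem}

\begin{proof}
Lifting a finite cell structure on $W$ makes $C\coloneqq C_\ast(\wt{W};\Q)$ a finitely generated free complex over the PID $\Q[t,t^{-1}]$. Write $H_j\coloneqq H_j(\wt{W};\Q)$. The complex $C/(t^d+1)C$ computes $H_\ast(W^d;\ell_\Q)$, so there is an exact sequence
\begin{equation}\label{eq:milnor}
H_2\xrightarrow{\;t^d+1\;}H_2\longrightarrow H_2(W^d;\ell_\Q)\longrightarrow H_1\xrightarrow{\;t^d+1\;}H_1.
\end{equation}
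Let $T$ be the torsion submodule of $H_1$, which is finite-dimensional over $\Q$. Then $t$ has finitely many complex eigenvalues on $T\oplus H_2$. No two of the polynomials $t^{2^n}+1$ share a root, so we may choose $d=2^n$ such that $t^d+1$ is invertible on both $T$ and $H_2$. The first map in \eqref{eq:milnor} is then surjective. The last map is injective, since its kernel lies in $T$. Hence $H_2(W^d;\ell_\Q)=0$.
\end{proof}

\subsection{Intersection forms with local coefficients}

Let $X$ be a closed connected oriented $4$-manifold, and let $\ell$ be a local system on $X$ with fiber $\Z$. Since $\ell\otimes\ell$ is canonically trivial, the cup product defines an integral symmetric form $Q_{X,\ell}$ on $H^2(X;\ell)/\mathrm{torsion}$. By Poincar\'e duality, we regard it as the intersection form on $H_2(X;\ell)/\mathrm{torsion}$. If $\ell$ is trivialized over a codimension-zero submanifold $E\subset X$, then the induced map $H_2(E;\Z)\to H_2(X;\ell)$ preserves intersection numbers. Classes supported in disjoint submanifolds are orthogonal.

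\begin{thm}[{Nakamura \cite[Theorem~1.1]{Nak13}}]\label{thm:nakamura}
Let $X$ be a closed connected oriented smooth $4$-manifold, and let $\ell$ be a nontrivial local system on $X$ with fiber $\Z$. Suppose that
\begin{enumerate}
\item $Q_{X,\ell}$ is definite;
\item $w_1(\ell\otimes\R)^2$ is the reduction modulo $2$ of a torsion class in $H^2(X;\ell)$.
\end{enumerate}
Then $Q_{X,\ell}$ is diagonalizable over $\Z$.
\end{thm}

\section{Smooth fillings and the kernel of $\iota$}\label{sec:proof}

In this section, we obstruct smooth distinguished fillings of $N_k$ and deduce the results stated in the introduction.

\subsection{The obstruction}

The following proposition is the heart of the argument.

\begin{prop}\label{prop:filling}
Let $k>0$, and let $W$ be a smooth distinguished filling of $N_k$. Then $H_2(\wt{W};\Q)$ is infinite-dimensional.
\end{prop}

\begin{proof}
Suppose otherwise. By Lemma~\ref{lem:vanishing}, we may fix $d>0$ with $H_2(W^d;\ell_\Q)=0$. Let $E$ be the boundary connected sum of $k$ copies of the negative definite $E_8$ plumbing. It is homotopy equivalent to a wedge of $8k$ two-spheres and has intersection form $k(-E_8)$. Set
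\[
U\coloneqq E\natural(S^1\times B^3)
\qquad\text{and}\qquad
X\coloneqq U\cup_{N_k}-W.
\]
The distinguished class of $N_k=\partial U$ extends over $U$, so the given class on $W$ extends to a primitive class on $X$. Thus $X^d=U^d\cup-W^d$ is a closed connected oriented smooth $4$-manifold, and its local system $\ell$ restricts to the one on $W^d$.

We first bound the rank of $H_2(X^d;\ell)$. By excision, Poincar\'e--Lefschetz duality, and the self-duality of $\ell_\Q$, we have
\[
H_2(X^d,U^d;\ell_\Q)\cong H_2(W^d,\partial W^d;\ell_\Q)\cong H^2(W^d;\ell_\Q)\cong H_2(W^d;\ell_\Q)^\ast=0.
\]
Hence $H_2(U^d;\ell_\Q)\to H_2(X^d;\ell_\Q)$ is surjective. Since $U^d$ is homotopy equivalent to the wedge of a circle and $8kd$ two-spheres, it follows that
\begin{equation}\label{eq:rank}
\rk H_2(X^d;\ell)\leq 8kd.
\end{equation}

Next, we determine the form. Since $E$ is simply connected, its preimage in $X^d$ consists of $d$ disjoint copies of $E$, and $\ell$ is trivial over each of them. We therefore obtain a homomorphism
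\[
kd(-E_8)\longrightarrow H_2(X^d;\ell)/\mathrm{torsion}
\]
that preserves the forms. Its domain is unimodular, so it is injective and its image is an orthogonal direct summand. By \eqref{eq:rank}, the complementary summand has rank zero. Thus
\[
Q_{X^d,\ell}\cong kd(-E_8).
\]

Finally, let $\alpha\in H^1(X^d;\Z)$ be the primitive class of the infinite cyclic cover $\wt{X}\to X^d$. Its reduction modulo $2$ classifies $X^{2d}\to X^d$, and so equals $w_1(\ell\otimes\R)$. In particular, $\ell$ is nontrivial. Since $\alpha$ is pulled back from $S^1$, we have $\alpha^2=0$, and hence $w_1(\ell\otimes\R)^2=0$. Theorem~\ref{thm:nakamura} now implies that $kd(-E_8)$ is diagonalizable over $\Z$. This is impossible, because $kd(-E_8)$ is even and unimodular of positive rank.
\end{proof}

\begin{rem}\label{rem:torus}
The finiteness hypothesis gives no such control over the ordinary intersection form. For example, let $W=S^1\times(T^3\smallsetminus\operatorname{int}B^3)$, with the class of the first factor. This is a distinguished filling of $S^1\times S^2$, and $H_\ast(\wt{W};\Q)$ is finite-dimensional. Every $W^d$ is diffeomorphic to $W$ and has the indefinite intersection form of $T^4$, whereas $H_\ast(W^d;\ell_\Q)=0$.
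\end{rem}

\subsection{Proofs of the main results}

We restate each result before proving it.

\mainthm*

\begin{proof}
By Lemma~\ref{lem:multiples}, we have $\iota[N]=0$. Suppose that $k[N]=0$ for some $k>0$. By the same lemma, there is a smooth $\wt{H}$-cobordism $V$ from $S^1\times S^2$ to $N_k$. Gluing $S^1\times B^3$ to its incoming end gives a smooth distinguished filling $W$ of $N_k$. Up to homotopy, $\wt{W}=\wt{V}\cup(\R\times B^3)$ is obtained from $\wt{V}$ by attaching one $3$-cell. Hence $H_2(\wt{W};\Q)$ is a quotient of $H_2(\wt{V};\Q)$ and is finite-dimensional. This contradicts Proposition~\ref{prop:filling}.
\end{proof}

\fieldcor*

\begin{proof}
The proof of Lemma~\ref{lem:multiples} applies over $F$ without change. By the preceding proof, it is therefore enough to show that if $V$ is a smooth cobordism with $\dim_F H_2(\wt{V};F)<\infty$, then $\dim_\Q H_2(\wt{V};\Q)<\infty$.

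The boundary maps $\partial_j$ of the cellular complex $C_\ast(\wt{V};\Z)$ are matrices over $\Z[t,t^{-1}]$. If $V$ has $c$ cells of dimension two, then the rank of $H_2(\wt{V};F)$ over $F[t,t^{-1}]$ is
\[
c-\rk_{F(t)}\partial_2-\rk_{F(t)}\partial_3.
\]
This number is zero exactly when $H_2(\wt{V};F)$ is finite-dimensional over $F$. A minor that is nonzero in $F(t)$ is also nonzero in $\Q(t)$, so the number cannot increase when $F$ is replaced by $\Q$. The corollary follows.
\end{proof}

\fillingcor*

\begin{proof}
With $\Delta$ as in the proof of Lemma~\ref{lem:multiples}, the manifold $\Delta\natural(S^1\times B^3)$ is homotopy equivalent to $S^1$ and has boundary $N$. Its universal cover is the required topological filling.

Now let $D$ be a free $\Z$-equivariant smooth filling. Then $D/\Z$ is a smooth distinguished filling of $N$ with infinite cyclic cover $D$, so $H_2(D;\Q)$ is infinite-dimensional by Proposition~\ref{prop:filling}. Being finitely generated over $\Q[t,t^{-1}]$, it has a free summand of rank one. The analogue of \eqref{eq:milnor} for $t^d-1$ embeds $H_2(D;\Q)/(t^d-1)H_2(D;\Q)$ in $H_2(D/d\Z;\Q)$, and the free summand contributes a subspace of dimension $d$.
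\end{proof}

\end{document}
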